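# Maximum coverage versus treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the maximum coverage problem with conflicts, every vertex of a graph carries a subset of a weighted universe, and the task is to find an independent set covering as much weight as possible. On $n$-vertex graphs of fixed treewidth $k$, the known approximation ratios are $k+1$ and $O(\log n)$. We determine the best possible ratio up to a constant factor. We give a deterministic polynomial-time algorithm with ratio $\log_2 k+6$, and we show that ratio $c\log_2 k$ is NP-hard to achieve, for an absolute constant $c>0$ and every sufficiently large fixed $k$. As a consequence, the threshold for $K_t$-minor-free graphs is $\Theta(\log t)$. For arbitrary monotone submodular objectives, we improve the ratio $k+1$ to $8\sqrt{k}$.

## 1 Introduction

### 1.1 Coverage with conflicts

Many selection problems combine an objective with diminishing returns and a list of pairs of options that cannot be chosen together. The basic objective of this kind is coverage, and the incompatible pairs form a graph. This gives the following problem.

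> **Independent Max Coverage**
>
> *Input:* A graph $G$, a finite universe $U$ with weights $w:U\to\mathbb Q_{\ge0}$, and, for each $a\in U$, the set $V_a\subseteq V(G)$ of vertices covering $a$.
>
> *Output:* An independent set $S$ of $G$ maximizing $\operatorname{cov}(S)=\sum\{w(a):S\cap V_a\neq\emptyset\}$.

The *frequency* of an element $a$ is $|V_a|$, and the frequency of an instance is the largest frequency of its elements. Instances of frequency one are instances of Max Weight Independent Set. If $G$ is a disjoint union of cliques, we obtain maximum coverage under a partition matroid, for which the optimal ratio is $e/(e-1)$ [2, 9]. The problem also contains facility location objectives $\sum_i\max_{v\in S}c_{iv}$ with $c_{iv}\ge0$.

### 1.2 Treewidth and nonlinear objectives

On graphs of bounded treewidth, linear objectives can be maximized over independent sets by dynamic programming. This method does not apply to coverage, because the vertices covering one element can be spread over the whole tree decomposition.

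Two general bounds are known. A graph of treewidth $k$ is $(k+1)$-colorable, and the best color class is a $(k+1)$-approximation. Ishihata, Maehara, and Rigaux [15] obtained ratio $O(\log n)$ for every monotone submodular objective and every constraint expressible in monadic second-order logic.

For some nonlinear objectives, much more is possible. Lee, Nagarajan, and Shen [17] gave a $2$-approximation for maximizing an arbitrary cut function over the independent sets of a graph of treewidth $k$. In their algorithm, the treewidth affects only the running time. This leads to the question studied here.

**Question 1.1.** What is the best ratio achievable in polynomial time for Independent Max Coverage on graphs of fixed treewidth $k$? Can it be independent of $k$?

### 1.3 Our results

We answer Question 1.1 up to a constant factor. All logarithms are to base two.

**Theorem 1.2.** *There is a constant $c>0$ such that the following statements hold.*

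1. *For every $k\ge1$, Independent Max Coverage admits a deterministic polynomial-time $(\log k+6)$-approximation on graphs of treewidth at most $k$.*
2. *For every sufficiently large $k$, it is NP-hard to approximate the problem within $c\log k$ on graphs of treewidth at most $k$. This holds even for instances with unit weights and frequency at most $k$.*

In the first statement, only the running time depends on the treewidth. The ratio is $\log d+6$ if the graph is $d$-degenerate (Theorem 4.2), and $1+\log r$ if the frequency is at most $r$ (Theorem 3.3). We derive from this that the threshold for $K_t$-minor-free graphs is $\Theta(\log t)$ (Corollaries 4.3 and 7.5).

We do not determine the threshold for general monotone submodular objectives. For these we obtain ratio $8\sqrt k$ in the value oracle model (Theorem 5.1).

### 1.4 Overview of the methods

The algorithm splits the universe by frequency. In a $d$-degenerate graph, a sparse random independent set covers each element of frequency at least $2d$ with constant probability. For the other elements, we round a linear program along an elimination tree. The loss for an element depends on how often the tree branches between the vertices covering it, and is logarithmic in its frequency.

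For the lower bound, we compose a constraint satisfaction problem with itself along a tree of height $2^D-1$. A vertex of the graph records the labels of some ancestors of a node, and inconsistent records are adjacent. In a no-instance, some coverage is lost at every branching where a solution is forced to use a single record.

The difficulty is that an independent set may leave nodes empty, which releases their descendants from the consistency requirement. We overcome this by letting a node at depth $j$ record the ancestors whose depths are the partial sums of the binary expansion of $j$. The treewidth is then less than $8^D$. A counting argument shows that, whichever nodes a solution uses, only an exponentially small fraction of the depths on any path can be used with fewer than $D/4$ forced branchings.

### 1.5 Relation to previous work

The linear program and rounding of Section 3 follow a known pattern. Programs indexed by partial solutions along root paths of a shallow decomposition were used by Gupta, Talwar, and Witmer [13], by Lee, Nagarajan, and Shen [17], and by Chalermsook, Das, Laekhanukit, and Vaz [3]. Lemma 3.2 is a version of the estimate of Garg, Konjevod, and Ravi [12] for group Steiner trees. Lemma 4.1 is a standard contention resolution argument [5]. Chekuri and Quanrud [4] use such arguments to obtain ratio $O(d)$ on a class containing all $d$-degenerate graphs.

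Accumulating a loss through recursive composition goes back to the work of Halperin and Krauthgamer [14] on group Steiner trees. Our base problem is derived from a theorem of Feige [9], and our choice of ancestors is the indexing scheme of Fenwick trees [10].

A remark in the introduction of the arXiv version of [17] announces ratio $e/(e-1)$ on graphs of bounded treewidth for sums of monotone submodular functions of constant arity. Coverage functions of bounded frequency have this form. Theorem 1.2 shows that, unless $\mathsf P=\mathsf{NP}$, such a guarantee cannot hold for all fixed values of the treewidth and the arity.

### 1.6 Organization of the paper

Section 2 fixes notation and collects standard facts. Section 3 treats instances of small frequency, and Section 4 removes this restriction. Section 5 considers general submodular objectives. Section 6 prepares the two ingredients of the lower bound, which is proved in Section 7. Section 8 lists open questions.

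## 2 Preliminaries

Graphs are finite and simple. We write $n=|V(G)|$ and denote the optimal value of an instance by $\mathsf{opt}$. An algorithm has *ratio* $\gamma$ if it returns a solution of value at least $\mathsf{opt}/\gamma$. For randomized algorithms, this refers to the expected value.

A *tree decomposition* of $G$ is a tree whose nodes carry subsets of $V(G)$, called *bags*, such that the ends of each edge share a bag and the bags containing any given vertex form a nonempty subtree. The *treewidth* of $G$ is the least $k$ such that $G$ has a tree decomposition with all bags of size at most $k+1$. Such a decomposition can be found in time $n^{O(k)}$ [1].

A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ later neighbors. Such an ordering can be found greedily. Graphs of treewidth at most $k$ are $k$-degenerate and have no $K_{k+2}$ minor.

For a set function $f$, put $f(v\mid R)=f(R\cup\{v\})-f(R)$. The function is *monotone submodular* if $f(v\mid S)\ge f(v\mid R)\ge0$ whenever $S\subseteq R$. We always assume $f(\emptyset)=0$, so that $f(S\cup R)\le f(S)+f(R)$. The function $\operatorname{cov}$ is monotone submodular. Given a linear ordering of the ground set, $R_{<v}$ denotes the set of members of $R$ preceding $v$.

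**Lemma 2.1.** *If $f$ is monotone submodular and $S\subseteq R$, then*
$$f(S)\ge\sum_{v\in S}f(v\mid R_{<v}),$$
*with equality if $S=R$.*

*Proof.* We have $f(S)=\sum_{v\in S}f(v\mid S_{<v})$ and $S_{<v}\subseteq R_{<v}$. ∎

Taking expectations gives the following.

**Corollary 2.2.** *If a random subset $S$ of a fixed set $R$ contains each member of $R$ with probability at least $\theta$, then $\mathbb E f(S)\ge\theta f(R)$.*

An *elimination tree* of $G$ is a rooted tree on $V(G)\cup\{\rho\}$, with a new node $\rho$ as its root, such that every edge of $G$ joins a node to one of its ancestors. For a node $u$, we use the following notation:

- $A(u)$ is the set of vertices of $G$ on the path from $\rho$ to $u$;
- $B(u)$ is the set of vertices of $G$ in the subtree rooted at $u$;
- $\mathcal I(u)$ is the family of independent subsets of $A(u)$.

If $u\ne\rho$, then $u$ belongs to both $A(u)$ and $B(u)$.

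**Lemma 2.3.** *Given a tree decomposition of $G$, one can compute in polynomial time an elimination tree in which each set $A(u)$ is contained in the union of at most $1+\log n$ bags.*

*Proof.* It is well known that some bag $X$ has the property that every component of $G-X$ has at most $n/2$ vertices. Place the vertices of $X$ on a path starting at the root. Apply the construction recursively to each component of $G-X$, with the bags restricted to that component. Identify the root of each resulting tree with the last node of the path. The recursion has at most $1+\log n$ levels, and each level contributes a subset of one bag to $A(u)$. ∎

## 3 Instances of small frequency

Fix an instance and an elimination tree of $G$. For a child $c$ of a node $u$ and a set $I\in\mathcal I(u)$, let
$$\operatorname{ext}(c,I)=\{I,\,I\cup\{c\}\}\cap\mathcal I(c).$$
Our linear program has variables $y(u,I)$ and $z_a(u,I)$ for all nodes $u$, all $I\in\mathcal I(u)$, and all $a\in U$. It maximizes $\sum_{a\in U}w(a)z_a(\rho,\emptyset)$ subject to

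$$y(\rho,\emptyset)=1,\tag{1}$$

$$y(u,I)=\sum_{J\in\operatorname{ext}(c,I)}y(c,J)\qquad\text{for each child }c\text{ of }u,\tag{2}$$

$$0\le z_a(u,I)\le y(u,I),\tag{3}$$

$$z_a(u,I)\le\sum_{c\text{ child of }u}\ \sum_{J\in\operatorname{ext}(c,I)}z_a(c,J)\qquad\text{if }u\notin I\cap V_a.\tag{4}$$

**Observation 3.1.** *The value of the program is at least $\mathsf{opt}$.*

*Proof.* Let $S$ be an independent set. Set $y(u,I)=1$ if $S\cap A(u)=I$. Set $z_a(u,I)=1$ if, in addition, $S$ meets $B(u)\cap V_a$. Set all other variables to zero. This solution is feasible and has value $\operatorname{cov}(S)$. ∎

Given a feasible solution, we construct a random set $S$ from the root downwards. Suppose that $S\cap A(u)=I$ has been decided. For each child $c$ of $u$, independently, we set $S\cap A(c)=J$ with probability $y(c,J)/y(u,I)$, where $J\in\operatorname{ext}(c,I)$.

By (1) and (2), this is well defined, and $S\cap A(u)=I$ holds with probability $y(u,I)$. Every edge of $G$ lies inside some set $A(u)$, so $S$ is independent.

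**Lemma 3.2.** *If $a\in U$ has frequency at most $r$, where $r\ge1$, then $S$ covers $a$ with probability at least $z_a(\rho,\emptyset)/(1+\log r)$.*

*Proof.* Put $r_u=|B(u)\cap V_a|$. If $r_u=0$, then (3), (4), and induction from the leaves give $z_a(u,I)=0$ for all $I$. If $r_u\ge1$, put $L_u=1+\log r_u$. We prove by induction from the leaves that, whenever $r_u\ge1$ and $y(u,I)>0$,
$$\Pr\big[S\cap B(u)\cap V_a\ne\emptyset\ \big|\ S\cap A(u)=I\big]\ge\frac{m}{L_u},\qquad\text{where }m=\frac{z_a(u,I)}{y(u,I)}.\tag{5}$$
The case $u=\rho$ is the lemma.

By (3), we have $m\le1$. If $u\in I\cap V_a$, the probability in (5) is one. We may therefore assume that (4) applies and that $m>0$.

Condition on $S\cap A(u)=I$. For each child $c$ with $r_c\ge1$, let
$$m_c=\frac1{y(u,I)}\sum_{J\in\operatorname{ext}(c,I)}z_a(c,J).$$
Averaging the induction hypothesis over $J$ shows that $S$ meets $B(c)\cap V_a$ with probability at least $m_c/L_c$. These events are independent for distinct children. By (4), we have $\sum_c m_c\ge m$. Decrease the numbers $m_c$, keeping them nonnegative, until their sum is $m$. The probability bounds remain valid.

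Let $c_1$ be a child maximizing $r_c$, and write $m_1=m_{c_1}$, $m'=m-m_1$, and $L=L_u$. The subtree of $c_1$ covers $a$ with probability at least $m_1/L$. This proves (5) if $m'=0$.

Otherwise, $r_u\ge2$, and hence $L\ge2$. Each of the other children under consideration satisfies $r_c\le r_u/2$, so $L_c\le L-1$. The probability that none of their subtrees covers $a$ is at most
$$\prod_{c\ne c_1}\Big(1-\frac{m_c}{L-1}\Big)\le\exp\Big(-\frac{m'}{L-1}\Big)\le\frac{L-1}{L-1+m'}.$$
Thus the probability in (5) is at least
$$\frac{m_1}{L}+\Big(1-\frac{m_1}{L}\Big)\frac{m'}{L-1+m'}
=\frac{m_1}{L}+\frac{m'}{L}\cdot\frac{L-m_1}{L-1+m'}\ge\frac mL,$$
where the last inequality uses $m_1+m'\le1$. ∎

**Theorem 3.3.** *Given an instance of frequency at most $r$ and an elimination tree of $G$, a $(1+\log r)$-approximate solution can be computed deterministically in time polynomial in the input size and $\max_u|\mathcal I(u)|$.*

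*Proof.* List the families $\mathcal I(u)$ from the root downwards and solve the linear program. By Observation 3.1 and Lemma 3.2, the rounding has expected value at least $\mathsf{opt}/(1+\log r)$.

We remove the randomness by conditional expectations, deciding each vertex after its ancestors. Consider an element $a$, a node $c$ with parent $u$, and a set $I\in\mathcal I(u)$ with $y(u,I)>0$. The probability that $S$ misses $B(c)\cap V_a$, given $S\cap A(u)=I$, can be computed from the leaves upwards. At any stage, the maximal undecided subtrees behave independently. Hence these probabilities determine the conditional expectation of $\operatorname{cov}(S)$, and we can always make a choice that does not decrease it. ∎

The running time depends on the number of independent subsets of the bags. As in the work of Yolov [19] and of Dallard, Milanič, and Štorgel [6] on the tree-independence number, large bags are therefore acceptable if their independence number is small.

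**Corollary 3.4.** *On instances of frequency at most $r$, ratio $1+\log r$ can be achieved within the following running times, up to a factor polynomial in the input size:*

1. *$n^{O(k)}$, if $G$ has treewidth at most $k$;*
2. *$n^{O(s\log n)}$, if $G$ is given with a tree decomposition in which no bag contains an independent set of size $s+1$.*

*Proof.* A bag has at most $2^{k+1}$ independent subsets in the first case and at most $(n+1)^s$ in the second. For the tree of Lemma 2.3, $|\mathcal I(u)|$ is at most this number raised to the power $1+\log n$. Apply Theorem 3.3. ∎

## 4 Instances of arbitrary frequency

Elements of large frequency can be covered without using the tree decomposition.

**Lemma 4.1.** *Let $d\ge1$, and let $V(G)$ be ordered so that every vertex has at most $d$ later neighbors. Let $R$ contain each vertex independently, with probability at most $1/(2d)$. Let $S$ consist of the vertices of $R$ with no later neighbor in $R$. Then $S$ is independent. Moreover, for every monotone submodular function $f$, the quantity*
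$$\Psi=\sum_{v\in S}f(v\mid R_{<v})$$
*satisfies $f(S)\ge\Psi$ and $\mathbb E\Psi\ge\frac12\mathbb Ef(R)$.*

*Proof.* The set $S$ is independent by definition, and $f(S)\ge\Psi$ by Lemma 2.1. For each $v$, the event that no later neighbor of $v$ lies in $R$ has probability at least $1/2$. It is independent of the choices made for $v$ and for earlier vertices. Therefore
$$\mathbb E\Psi\ge\frac12\sum_v\mathbb E\big[\mathbf 1_{v\in R}\,f(v\mid R_{<v})\big]=\frac12\mathbb Ef(R).\qquad∎$$

The next theorem, with $d=k$, gives the first statement of Theorem 1.2.

**Theorem 4.2.** *Let $d\ge1$. On $d$-degenerate graphs of treewidth at most $k$, Independent Max Coverage has a deterministic $(\log d+6)$-approximation. Its running time is $n^{O(k)}$ times a polynomial in the input size.*

*Proof.* Let $U_1$ be the set of elements of frequency less than $2d$, and let $U_2=U\setminus U_1$. Denote by $\mathsf{opt}_1$ the optimal value for the universe $U_1$. Corollary 3.4 gives an independent set $S_1$ with
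$$\mathsf{opt}_1\le(\log d+2)\operatorname{cov}(S_1).$$

Next, apply Lemma 4.1 to $f=\operatorname{cov}$, with all probabilities equal to $1/(2d)$. The set $R$ covers each element of $U_2$ with probability at least $1-(1-1/(2d))^{2d}>1/2$. Hence $\mathbb E\Psi\ge w(U_2)/4$.

Here $\Psi$ is a sum over the pairs $(a,v)$ with $v\in V_a$. Such a pair contributes $w(a)$ if $R$ contains $v$, no earlier member of $V_a$, and no later neighbor of $v$. Otherwise it contributes zero. Conditional expectations of $\Psi$ can therefore be computed in polynomial time, and we obtain deterministically an independent set $S_2$ with $\operatorname{cov}(S_2)\ge w(U_2)/4$.

We return the better of $S_1$ and $S_2$. The ratio follows from
$$\mathsf{opt}\le\mathsf{opt}_1+w(U_2)\le(\log d+2)\operatorname{cov}(S_1)+4\operatorname{cov}(S_2).\qquad∎$$

**Corollary 4.3.** *For every fixed $t\ge3$, Independent Max Coverage has a deterministic polynomial-time $O(\log t)$-approximation on $K_t$-minor-free graphs.*

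*Proof.* The vertex set of a $K_t$-minor-free graph can be partitioned into two sets, each inducing a graph whose treewidth is bounded in terms of $t$ [8]. For fixed $t$, such a partition can be found in polynomial time [7]. One of the two parts contains an independent set of value at least $\mathsf{opt}/2$. Moreover, $K_t$-minor-free graphs are $O(t\sqrt{\log t})$-degenerate [16, 18]. Apply Theorem 4.2 to both parts and return the better solution. ∎

## 5 General submodular objectives

A general submodular function has no universe to split by frequency. We split the vertices instead, according to their values in a fractional solution.

For $x\in[0,1]^{V(G)}$, let $F(x)$ be the expected value of $f$ on a random set containing each vertex $v$ independently with probability $x_v$. We use the continuous greedy algorithm [2] (see also [5]) in the following form. Suppose that $f$ is monotone submodular and given by a value oracle, and that linear functions can be maximized over the independent sets of $G$ in polynomial time. Then, for every fixed $\varepsilon>0$, one can compute in randomized polynomial time a list of independent sets whose average characteristic vector $x$ satisfies $\mathbb EF(x)\ge(1-1/e-\varepsilon)\mathsf{opt}$.

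**Theorem 5.1.** *For every fixed $k\ge1$, there is a randomized polynomial-time $8\sqrt k$-approximation for maximizing a monotone submodular function over the independent sets of a graph of treewidth at most $k$.*

*Proof.* Run the continuous greedy algorithm with $\varepsilon$ small enough that $\mathbb EF(x)\ge\frac58\mathsf{opt}$, and condition on its output. Let $H=\{v:x_v\ge1/\sqrt k\}$, and let $x'$ be obtained from $x$ by setting the coordinates in $H$ to zero. Then $F(x)\le f(H)+F(x')$.

A uniformly random set from the list contains each vertex of $H$ with probability at least $1/\sqrt k$. By Corollary 2.2 and monotonicity, the best set $S_1$ in the list satisfies $f(S_1)\ge f(H)/\sqrt k$.

Let $R$ contain each vertex $v$ independently with probability $x'_v/(2\sqrt k)$, which is at most $1/(2k)$. We can generate $R$ by sampling according to $x'$ and then retaining each sampled vertex with probability $1/(2\sqrt k)$. Corollary 2.2 thus gives $\mathbb Ef(R)\ge F(x')/(2\sqrt k)$. Lemma 4.1 produces an independent set $S_2$ with $\mathbb Ef(S_2)\ge F(x')/(4\sqrt k)$.

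It follows that $F(x)\le\sqrt k\,f(S_1)+4\sqrt k\,\mathbb Ef(S_2)$. The better of the two sets has expected value at least $F(x)/(5\sqrt k)$. Taking the expectation over $x$ completes the proof. ∎

## 6 Two ingredients of the lower bound

### 6.1 A family of tests

A *3SAT-5 formula* is a CNF formula in which each clause contains three distinct variables and each variable occurs in exactly five clauses.

**Theorem 6.1** (Feige [9]). *There is a constant $0<\varepsilon_0<1$ such that it is NP-hard to distinguish satisfiable 3SAT-5 formulas from those in which every assignment falsifies at least an $\varepsilon_0$ fraction of the clauses.*

We call formulas of the second kind *no-instances* and put $\delta=\varepsilon_0/12$.

Fix a 3SAT-5 formula with clause set $\mathcal C$, and let $m=|\mathcal C|$. Identify the seven satisfying assignments of each clause with a set $\Sigma$ of seven *labels*. For each variable $x$ and each ordered pair $(C,C')$ of distinct clauses containing $x$, define the *test*
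$$\tau(x,C,C')=\{(C,\sigma):\sigma\text{ makes }x\text{ true}\}\cup\{(C',\sigma):\sigma\text{ makes }x\text{ false}\}.$$
We regard tests as indexed by the triples $(x,C,C')$. Each test has at most eight members. There are $3m/5$ variables, and hence $12m$ tests. Every pair in $\mathcal C\times\Sigma$ belongs to exactly $3\cdot4=12$ tests.

A labeling $\varphi:\mathcal C\to\Sigma$ *hits* a test if the test contains some pair $(C,\varphi(C))$. A satisfying assignment of the formula induces a labeling that hits every test.

For $z:\mathcal C\times\Sigma\to[0,1]$, define
$$\Phi(z)=\mathbb E_\tau\Big[1-\prod_{(C,\sigma)\in\tau}\big(1-z(C,\sigma)\big)\Big],$$
where $\tau$ is a uniformly random test.

**Lemma 6.2.** *The function $\Phi$ has the following properties.*

1. *For every $z$, we have $\Phi(z)\le\frac1m\sum_{C,\sigma}z(C,\sigma)$.*
2. *If the formula is a no-instance, $0<\beta\le1$, and $\sum_\sigma z(C,\sigma)\le\beta$ for every $C$, then $\Phi(z)\le\beta-\delta\beta^2$.*

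*Proof.* Each pair belongs to a $1/m$ fraction of the tests, so the first statement follows from the union bound.

For the second, we first show that every labeling $\varphi$ misses at least a $\delta$ fraction of the tests. For each variable $x$, choose a clause $C_x$ containing it, and assign to $x$ the value given by $\varphi(C_x)$. This assignment falsifies at least $\varepsilon_0m$ clauses. If $C$ is such a clause, then $\varphi(C)$ and $\varphi(C_x)$ disagree on some variable $x$ of $C$. Hence $\varphi$ misses $\tau(x,C,C_x)$ or $\tau(x,C_x,C)$. Different clauses $C$ give different tests, so at least $\varepsilon_0m=\delta\cdot12m$ tests are missed.

Since $\Phi$ is monotone, we may assume that $\sum_\sigma z(C,\sigma)=\beta$ for every $C$. Label the clauses independently, giving $C$ the label $\sigma$ with probability $z(C,\sigma)/\beta$. For $\tau=\tau(x,C,C')$, let $\alpha_\tau$ and $\alpha'_\tau$ be the probabilities that $\tau$ is hit at $C$ and at $C'$, respectively. Then
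$$\mathbb E_\tau[\alpha_\tau+\alpha'_\tau]=1\qquad\text{and}\qquad\mathbb E_\tau[(1-\alpha_\tau)(1-\alpha'_\tau)]\ge\delta.$$
Together, these give $\mathbb E_\tau[\alpha_\tau\alpha'_\tau]\ge\delta$. Applying the union bound separately to the pairs at $C$ and to those at $C'$, we obtain
$$\Phi(z)\le\mathbb E_\tau\big[1-(1-\beta\alpha_\tau)(1-\beta\alpha'_\tau)\big]\le\beta-\delta\beta^2.\qquad∎$$

### 6.2 Binary expansions

Fix a positive integer $D$ and put $N=2^D-1$. For $j\in\{1,\dots,N\}$, write $j=2^{b_1}+\dots+2^{b_q}$ with $b_1>\dots>b_q$. Define
$$i_0=0,\qquad i_h=2^{b_1}+\dots+2^{b_h},\qquad W(j)=\{i_1,\dots,i_q\},$$
and put $W(0)=\emptyset$. The integer intervals $[i_h,i_{h+1})$, for $0\le h<q$, are the *blocks* of $j$. For example, $W(13)=\{8,12,13\}$, and the blocks of $13$ are $[0,8)$, $[8,12)$, and $[12,13)$.

The binary expansion of any number in $[i_h,i_{h+1})$ starts with the terms $2^{b_1},\dots,2^{b_h}$. This gives the following.

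**Observation 6.3.** *We have $W(i_h)=\{i_1,\dots,i_h\}$, and $W(i_h)\subseteq W(\ell)$ for every $\ell\in[i_h,i_{h+1})$.*

The next lemma limits what a solution can gain by leaving nodes empty.

**Lemma 6.4.** *Let $K\subseteq\{1,\dots,N\}$. There are at most $2^De^{-D/8}$ numbers $j\in K$ such that fewer than $D/4$ blocks of $j$ meet $K$.*

*Proof.* With the notation above, associate with each $j\in K$ the set
$$P(j)=\{b_{h+1}:[i_h,i_{h+1})\cap K\ne\emptyset\}\subseteq\{0,\dots,D-1\}.$$
We claim that $P$ is injective. Let $j'<j$ be members of $K$, and let $b$ be the highest bit position at which they differ. Then $j$ has a one at this position and $j'$ has a zero, so $b\notin P(j')$. On the other hand, $b=b_{h+1}$ for some $h$ in the expansion of $j$, and $j'\in[i_h,i_{h+1})$. Thus $b\in P(j)$.

The numbers counted in the lemma satisfy $|P(j)|<D/4$. By Hoeffding's inequality, there are at most $\sum_{s<D/4}\binom Ds\le2^De^{-D/8}$ of them. ∎

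## 7 The lower bound

We keep the formula and the integer $D$ of Section 6, and construct an instance of Independent Max Coverage.

**The graph.** Let $T$ be the rooted tree whose nodes are the strings over $\mathcal C$ of length at most $N$, ordered by the prefix relation. We write $|u|$ for the length of $u$ and $u_i$ for its $i$th letter.

The vertices of $G$ are the pairs $(u,\lambda)$, where $u$ is a nonempty string in $T$ and $\lambda:W(|u|)\to\Sigma$. We say that $(u,\lambda)$ lies *at* $u$. Two vertices $(u,\lambda)$ and $(v,\mu)$ are adjacent if one of $u,v$ is a prefix of the other, possibly with $u=v$, and $\lambda$ and $\mu$ disagree somewhere on $W(|u|)\cap W(|v|)$. In particular, the vertices at each node form a clique.

**The universe.** Fix $j\in\{1,\dots,N\}$, with partial sums $i_0<i_1<\dots<i_q=j$. For each string $u$ of length $i_h$ and each map $\lambda:W(i_h)\to\Sigma$, we define a random set $E_j(u,\lambda)\subseteq V(G)$ by downward induction on $h$.

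- If $h=q$, let $E_j(u,\lambda)=\{(u,\lambda)\}$.
- If $h<q$, choose a uniformly random string $p$ of length $i_{h+1}-1$ having $u$ as a prefix. Independently, choose a uniformly random test $\tau$. Let
$$E_j(u,\lambda)=\bigcup_{(C,\sigma)\in\tau}E_j(pC,\lambda\sigma),$$
where the sets in the union are generated independently. Here $pC$ is the string $p$ followed by the letter $C$, and $\lambda\sigma$ is the extension of $\lambda$ that maps $i_{h+1}$ to $\sigma$.

Let $E_j$ be the random set obtained for $h=0$, from the empty string and the empty map. Let $E=E_j$ for a uniformly random $j\in\{1,\dots,N\}$.

Generating $E_j$ involves fewer than $8^D$ calls with $h<q$. Each makes at most $N$ uniform choices from sets of size $m$ or $12m$. Hence the probability of every value of $E$ is an integer multiple of $1/Q$, where $Q=N(12m)^{N8^D}$. For each possible value $Y$ of $E$, we create $Q\Pr[E=Y]$ elements $a$ of weight one, with $V_a=Y$. Thus $|U|=Q$, and
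$$\operatorname{cov}(S)=Q\cdot\Pr[S\cap E\ne\emptyset]\qquad\text{for all }S\subseteq V(G).\tag{6}$$

**Lemma 7.1.** *For fixed $D$, the instance can be constructed in polynomial time. Its frequency is at most $8^D$, and $G$ has treewidth less than $8^D$.*

*Proof.* For fixed $D$, the tree $T$ and the set of outcomes of the random process both have size polynomial in $m$. Each test has at most eight members and the recursion has depth at most $D$, so $|E|\le8^D$.

Assign to each node $u$ of $T$ the bag consisting of all vertices at prefixes of $u$. This is a tree decomposition of $G$. Each bag has at most
$$\sum_{j=1}^N7^{|W(j)|}=\sum_{q=1}^D\binom Dq7^q=8^D-1$$
vertices. ∎

**Lemma 7.2.** *If the formula is satisfiable, then $\mathsf{opt}=Q$.*

*Proof.* Let $\varphi$ be a labeling that hits every test. For each string $u$ in $T$, define $\lambda_u(i)=\varphi(u_i)$ for $i\in W(|u|)$. Let $S$ consist of the vertices $(u,\lambda_u)$ with $u$ nonempty. If $u$ is a prefix of $v$, then $\lambda_u$ and $\lambda_v$ agree on their common domain. Hence $S$ is independent.

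We show by downward induction on $h$ that $E_j(u,\lambda_u)$ always meets $S$ when $|u|=i_h$. This is immediate for $h=q$. For $h<q$, the chosen test contains a pair $(C,\varphi(C))$, and the extension of $\lambda_u$ by $\varphi(C)$ is $\lambda_{pC}$. Thus $E_j(u,\lambda_u)$ contains an outcome of $E_j(pC,\lambda_{pC})$, which meets $S$ by induction. The case $h=0$ and (6) give the result. ∎

**Lemma 7.3.** *If the formula is a no-instance, then $\mathsf{opt}\le\dfrac{20}{\delta D}\,Q$.*

*Proof.* Let $S$ be an independent set. Call a node of $T$ *occupied* if $S$ has a vertex at it; this vertex is then unique. Put $g=\lceil D/4\rceil$. An occupied node $v$ is *tied* if at least $g$ blocks of $|v|$ contain the length of an occupied prefix of $v$. Otherwise it is *loose*. Partition $S$ into $S_{\mathrm{tied}}$ and $S_{\mathrm{loose}}$ accordingly. We bound the coverage of these two sets separately.

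Fix $j$, with partial sums $i_0<\dots<i_q$, and let $S'$ be either of the two sets. For $|u|=i_h$, define
$$z(u,\lambda)=\Pr[E_j(u,\lambda)\cap S'\ne\emptyset],\qquad Z(u)=\sum_{\lambda:W(i_h)\to\Sigma}z(u,\lambda).$$
At the root, $Z$ equals $\Pr[E_j\cap S'\ne\emptyset]$. If $|u|=j$, then $Z(u)$ is one when $S'$ has a vertex at $u$, and zero otherwise.

Let $h<q$. For a string $p$ of length $i_{h+1}-1$ and a map $\lambda:W(i_h)\to\Sigma$, write $z_{p,\lambda}(C,\sigma)=z(pC,\lambda\sigma)$. The recursive definition of $E_j$ gives
$$Z(u)=\mathbb E_p\sum_\lambda\Phi(z_{p,\lambda}),\tag{7}$$
where $p$ is uniform among the strings of this length with prefix $u$. By the first statement of Lemma 6.2, every such $p$ satisfies
$$\sum_\lambda\Phi(z_{p,\lambda})\le\frac1m\sum_{C\in\mathcal C}Z(pC).\tag{8}$$

**Loose nodes.** Let $S'=S_{\mathrm{loose}}$. Iterating (7) and (8) shows that $\Pr[E_j\cap S'\ne\emptyset]$ is at most the probability that a uniformly random string of length $j$ is loose. Averaging over $j$, we find that $\Pr[E\cap S'\ne\emptyset]$ is at most $1/N$ times the expected number of loose prefixes of a uniformly random string of length $N$.

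For any such string, apply Lemma 6.4 to the set $K$ of lengths of its occupied prefixes. It shows that the string has at most $2^De^{-D/8}$ loose prefixes. Hence
$$\Pr[E\cap S_{\mathrm{loose}}\ne\emptyset]\le\frac{2^De^{-D/8}}{N}\le2e^{-D/8}\le\frac{16}D.\tag{9}$$

**Tied nodes.** Let $S'=S_{\mathrm{tied}}$. For $|u|=i_h$, let $s(u)$ be the number of blocks among $[i_0,i_1),\dots,[i_{h-1},i_h)$ that contain the length of an occupied prefix of $u$. Put $\beta_t=1/(1+\delta t)$ for $t\ge0$, and $\beta_t=1$ for $t<0$. We prove by downward induction on $h$ that
$$Z(u)\le\beta_{g-s(u)}.\tag{10}$$

If $h=q$, then $Z(u)\le1$, and $Z(u)=0$ unless $s(u)\ge g$. So (10) holds.

Let $h<q$ and put $s=s(u)$. By (7), it suffices to show that $\sum_\lambda\Phi(z_{p,\lambda})\le\beta_{g-s}$ for each $p$ occurring there. We distinguish two cases.

*Case 1: $p$ has no occupied prefix with length in $[i_h,i_{h+1})$.* Then $s(pC)=s$ for every $C$. The bound follows from (8) and the induction hypothesis.

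*Case 2: $p$ has an occupied prefix $p'$ with length in $[i_h,i_{h+1})$.* Now $s(pC)=s+1$ for every $C$. If $s\ge g$, then (8) and the induction hypothesis again suffice. Assume therefore that $s<g$.

Let $(p',\nu)$ be the vertex of $S$ at $p'$. By Observation 6.3, the domain of $\nu$ contains $W(i_h)$. Suppose that $z_{p,\lambda}$ is not identically zero. Then $S$ contains a vertex $(v,\mu)$ such that $|v|=j$, the string $p$ is a prefix of $v$, and $\mu$ extends $\lambda$. This vertex is not adjacent to $(p',\nu)$, so $\lambda$ is the restriction of $\nu$ to $W(i_h)$. Consequently, at most one term of $\sum_\lambda\Phi(z_{p,\lambda})$ is nonzero.

Put $\beta=\beta_{g-s-1}$. By induction, for every $C$ and $\lambda$,
$$\sum_\sigma z_{p,\lambda}(C,\sigma)\le Z(pC)\le\beta.$$
The second statement of Lemma 6.2 now gives
$$\sum_\lambda\Phi(z_{p,\lambda})\le\beta-\delta\beta^2\le\frac{\beta}{1+\delta\beta}=\beta_{g-s}.$$
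This proves (10).

Applying (10) at the root and averaging over $j$, we obtain
$$\Pr[E\cap S_{\mathrm{tied}}\ne\emptyset]\le\beta_g\le\frac4{\delta D}.\tag{11}$$
Since $\delta\le1$, the lemma follows from (6), (9), and (11). ∎

We can now prove the second statement of Theorem 1.2, in a stronger gap form.

**Theorem 7.4.** *There is an absolute constant $\Gamma$ such that the following holds for every sufficiently large integer $k$. Given an instance of Independent Max Coverage with unit weights, frequency at most $k$, and treewidth at most $k$, it is NP-hard to distinguish between these two cases:*

1. *some independent set covers all elements;*
2. *every independent set covers at most a $\Gamma/\log k$ fraction of the elements.*

*Proof.* For $k\ge8$, let $D=\lfloor(\log k)/3\rfloor$. Then $8^D\le k$ and $D\ge(\log k)/6$. Theorem 6.1 and Lemmas 7.1–7.3 give the statement with $\Gamma=120/\delta$, whenever $\log k>\Gamma$. ∎

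Graphs of treewidth at most $t-2$ have no $K_t$ minor. Hence Corollary 4.3 is also tight.

**Corollary 7.5.** *There is a constant $c'>0$ such that, for every sufficiently large $t$, it is NP-hard to approximate Independent Max Coverage within $c'\log t$ on $K_t$-minor-free graphs.*

## 8 Open questions

For general monotone submodular objectives, our results place the threshold between $\Omega(\log k)$ and $O(\sqrt k)$. Coverage can be strictly easier to approximate than general submodular functions, as Filmus, Schwartz, and Smal [11] showed for a cardinality constraint. The threshold therefore need not be logarithmic.

**Question 8.1.** What is the best polynomial-time ratio for maximizing a monotone submodular function over the independent sets of a graph of fixed treewidth $k$?

The exponent in the running time of Theorem 4.2 grows with $k$, because the linear program records partial solutions along entire root paths.

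**Question 8.2.** Can ratio $O(\log k)$ for Independent Max Coverage be achieved in time $2^{O(k)}$ times a fixed polynomial in the input size?

Finally, suppose that $G$ has a tree decomposition whose bags have independence number at most $s$. Corollary 3.4 handles small frequencies in quasi-polynomial time. Such graphs have unbounded degeneracy, however, so the argument of Section 4 gives no bound in terms of $s$.

**Question 8.3.** How does the approximability of Independent Max Coverage depend on $s$ when the frequency is unrestricted?
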